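\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pa}{\mathcal{P}_a(\Omega)}
\newcommand{\1}{\mathbf{1}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Et}{E_{\theta,\psi}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\title{Degenerate parabolic equations via optimal transport,\\ without growth conditions or displacement convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the equation
\[ \frac{\partial\rho}{\partial t}=\dv\big\{\rho\,\nabla c^\star\big[\nabla(F'(\rho)+V)\big]\big\} \]
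by steepest descent, for every convex superlinear cost $c$, every $F$ with $F''>0$, every bounded Lipschitz domain and every initial probability density. When $V=0$ nothing else is assumed: the scheme converges to the unique entropy solution, which is a weak solution if the initial energy is finite. For a Lipschitz potential $V$, existence holds under an integral condition on $F$ at infinity, which we show to be sharp. Uniqueness then holds if $V$ is convex, or if $F$ satisfies an integral condition at zero. For the porous-medium equation the latter condition reads $m\le 2$, and we show that in dimension three uniqueness fails for every $m>2$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the doubly degenerate problem
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
\partial_t\rho=\dv(\rho w),\qquad w\in\partial c^\star\big[\nabla(F'(\rho)+V)\big] &\text{on }(0,\infty)\times\Omega,\\[1mm]
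\rho w\cdot\nu=0&\text{on }(0,\infty)\times\partial\Omega,\\[1mm]
\rho(0)=\rho_0&\text{on }\Omega.
\end{array}\right.
\end{equation}
Here $\rho_0$ is a probability density on a bounded domain $\Omega\subset\R^d$ with outer normal $\nu$, and $c^\star$ is the Legendre transform of a convex cost $c$. If $c$ is strictly convex, $\partial c^\star$ reduces to $\nabla c^\star$. The problem describes the steepest descent of the free energy
\[ E(\rho):=\int_\Omega\big[F(\rho)+\rho V\big]\,dx . \]
Its natural discretization, with time step $h>0$, is
\begin{equation}\label{scheme}
\rho^h_0:=\rho_0,\qquad \rho^h_n:=\operatorname*{argmin}_{\rho\in\Pa}\big\{hW^h_c(\rho^h_{n-1},\rho)+E(\rho)\big\},
\end{equation}
where $W^h_c$ is the Monge--Kantorovich work for the cost $c((x-y)/h)$.

The scheme goes back to Jordan, Kinderlehrer and Otto \cite{JKO} for the quadratic cost, and to Otto \cite{O2} for power costs. Agueh \cite{Ag} proved existence and uniqueness for \eqref{pde} with more general costs, dispensing with the ellipticity condition of Alt and Luckhaus \cite{AL}. In his theorem $\Omega$ is convex and smooth, and $c$ is strictly convex, $C^1$ and comparable to a power. Moreover $V$ is convex and $C^1$, $F$ satisfies McCann's condition that $x\mapsto x^dF(x^{-d})$ be convex, and $\rho_0$ is bounded above and below. He also indicates how to relax the bounds on $\rho_0$.

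Several of these restrictions have since been examined. Ambrosio, Gigli and Savar\'e \cite{AGS} treat displacement convex energies with power costs, and Figalli, Gangbo and Yolcu \cite{FGY} allow Lagrangians which depend on $x$. The result closest to ours is that of Caillet and Santambrogio \cite{CS}. They obtain existence without McCann's condition, for a power cost, a convex domain and $V=0$. In place of that condition they require additional integrability of $\rho_0$, up to $\rho_0\in L^\infty$ for general $F$, and they do not prove uniqueness. Their proof rests on a chain rule for $E$; on non-convex domains such a rule is established in \cite{CFM} for the Boltzmann entropy. Jacobs, Kim and Tong \cite{JKT} showed that the scheme is an $L^1$-contraction for general costs. They prove its convergence for the quadratic cost, and leave open the case of a nonlinear $\nabla c^\star$. For equations of the form $\partial_tu=\dv A(x,\nabla u)$, growth conditions have been removed by PDE methods in \cite{CGZ}.

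In this work $\Omega$ is any bounded Lipschitz domain, $c$ is any finite convex superlinear cost, $F$ is any function with $F''>0$, and $\rho_0$ is any probability density. We prove the following.
\begin{itemize}
\item If $V$ is constant, the scheme converges in $L^1$, locally uniformly in time, to the unique entropy solution of \eqref{pde}. This is a weak solution whenever $E(\rho_0)<\infty$ (Theorems \ref{exist} and \ref{unique}).
\item If $V$ is Lipschitz, existence and convergence along subsequences hold provided that $\int_1^\infty(F'(\infty)-F'(s))^d\,ds=\infty$. This includes every superlinear $F$. For $d\ge2$ the condition is necessary if all Lipschitz potentials are to be allowed (Proposition \ref{sharpK}).
\item Uniqueness and convergence of the whole scheme then hold if $V$ is convex, and for every Lipschitz $V$ if $\int_0^1F''(s)\,ds/s=\infty$. For $\partial_t\rho=\Delta\rho^m+\dv(\rho\nabla V)$ this means $m\le2$. For each $m>2$ we construct, in dimension three, a Lipschitz $V$ and two bounded solutions with the same initial datum (Theorem \ref{sharpU}).
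\end{itemize}
In particular we cover $\partial_t\rho=\dv(|\nabla\rho^n|^{q-2}\nabla\rho^n)$ in the whole range $n>0$, $q>1$, by taking $c^\star(\xi)=|\xi|^q/q$ and $F''(s)=ns^{n-1-1/(q-1)}$. We also cover costs such as $e^{|z|^2}-1$ and $|z|\ln(1+|z|)$, and anisotropic or non-even costs. We do not treat costs which take the value $+\infty$, such as the relativistic cost of McCann and Puel \cite{MP}. Nor do we claim that an arbitrary unbounded weak solution is an entropy solution.

The proof has four steps.

\noindent{\bf Step 1.} We solve each minimization problem by duality. A rearrangement argument in the spirit of Talenti \cite{Ta}, carried out on the scheme, excludes concentration of mass.

\noindent{\bf Step 2.} We let the pressure $p=F'(\rho^h_n)+V$ evolve under the Hopf--Lax semigroup $Q_s$, and we interpolate by the densities whose pressure is $Q_sp$. The use of $Q_s$ is borrowed from Kuwada \cite{Ku}. This interpolation yields the exact dissipation, not only for $E$ but for a whole family of convex entropies (Proposition \ref{discent}). It replaces the energy inequality of \cite{Ag}, and uses only the ordinary convexity of $F$.

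\noindent{\bf Step 3.} We let $h\to0$ in these inequalities. Testing the limit with the truncated pressure at a slightly earlier time identifies the nonlinear term, with no appeal to a chain rule.

\noindent{\bf Step 4.} We obtain uniqueness by doubling the time variable, as Otto did in \cite{O1}. The additional difficulty here is the vacuum.

\medskip\noindent{\bf\large Notations}
\begin{itemize}
\item $\Omega_T:=(0,T)\times\Omega$. The set of probability densities on $\Omega$ is $\Pa$, and we identify densities with measures. We write $\Gamma(\mu,\rho)$ for the set of plans with marginals $\mu$ and $\rho$, and $W^h_c(\mu,\rho):=\min_{\gamma\in\Gamma(\mu,\rho)}\int c(\frac{x-y}{h})\,d\gamma(x,y)$.
\item $H:=c^\star$ and $G(w,\xi):=c(w)+H(\xi)-w\cdot\xi$. Thus $G\ge0$, with equality exactly when $w\in\partial H(\xi)$.
\item $\alpha:=F'(0^+)\ge-\infty$ and $\omega:=F'(+\infty)\le+\infty$. The inverse of $F'$, defined on $(\alpha,\omega)$, is denoted by $b$. We set $b=0$ on $(-\infty,\alpha]$ and $b(\omega)=\infty$. The Legendre transform $F^\star$ is $C^1$ on $(-\infty,\omega)$, with derivative $b$.
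\item For a density $\rho$ we put $u:=F'(\rho)$, with $F'(0):=\alpha$, and we call $p:=u+V$ its pressure. Indices on $\rho$ carry over to $u$ and $p$. For $0<a<M$ we set $\rho^{a,M}:=\min(\max(\rho,a),M)$, so that $p^{a,M}=F'(\rho^{a,M})+V$.
\end{itemize}

\noindent{\bf\large Definitions}

\medskip\noindent{\bf Regular densities.} A function $\rho(t,x)\ge0$ is \emph{regular} if $p^{a,M}\in L^1(0,T;W^{1,1}(\Omega))$ and $H(\nabla p^{a,M})\in L^1(\Omega_T)$ for all $a,M,T$. We then define $\nabla p$ on $\{\rho>0\}$ by $\nabla p:=\nabla p^{a,M}$ on $\{a<\rho<M\}$. Off the latter set, $\nabla p^{a,M}=\nabla V$ a.e. Any product containing the factor $\rho$ is zero on $\{\rho=0\}$.

\medskip\noindent{\bf Weak solutions.} A \emph{weak solution} is a regular, weakly continuous curve $\rho:[0,\infty)\to\Pa$ with $\rho(0)=\rho_0$, for which there is a field $w$ with the following properties. We have $w\in\partial H(\nabla p)$ a.e.\ on $\{\rho>0\}$, the dissipation $\rho\,w\cdot\nabla p=\rho[c(w)+H(\nabla p)]$ is in $L^1(\Omega_T)$ for all $T$, and
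\begin{equation}\label{weak}
\int_\Omega\phi\,\rho(t)-\int_\Omega\phi\,\rho(s)+\int_s^t\!\!\int_\Omega\rho\,w\cdot\nabla\phi=0\qquad\text{for }\phi\in C^1_c(\R^d),\ 0\le s<t.
\end{equation}
For a \emph{weak supersolution} we drop the constraint on the mass, and only require the left side to be nonnegative when $\phi\ge0$.

\medskip\noindent{\bf Entropy solutions.} A \emph{test pair} $(\theta,\psi)$ consists of a nondecreasing $\theta\in C^1(\R)$ and a function $\psi\in W^{1,1}\cap L^\infty(\Omega)$ with $H(\nabla\psi)\in L^1(\Omega)$. We require that $\psi(x)-V(x)+z$ stay in a compact subset of $(\alpha,\omega)$, for a.e.\ $x$ and all $z\in\{0\}\cup\spt\theta'$. Then $\theta$ is bounded, and $\theta'(p-\psi)$ vanishes unless $\rho$ lies in a fixed compact subset of $(0,\infty)$. The functional
\[ \Et(\rho):=\int_\Omega\int_{b(\psi-V)}^{\rho}\theta\big(F'(r)+V-\psi\big)\,dr\,dx \]
is convex and Lipschitz for the $L^1$ norm. An \emph{entropy solution} is a regular $\rho\in C([0,\infty);L^1(\Omega))$, with values in $\Pa$ and $\rho(0)=\rho_0$, such that
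\begin{equation}\label{ent}
\Et(\rho(t))+\int_s^t\!\!\int_\Omega\theta'(p-\psi)\,\rho\,\big[H(\nabla p)-H(\nabla\psi)\big]\le\Et(\rho(s))
\end{equation}
for all test pairs and all $0\le s<t$. Formally, this is \eqref{pde} multiplied by $\theta(p-\psi)$. The definition combines the entropy solutions of \cite{B6} with the variational inequalities of \cite{LT}.

\medskip\noindent{\bf\large Assumptions}

\medskip Throughout, $\Omega$ is bounded, open and connected, with Lipschitz boundary, and the following hold.
\begin{description}
\item[(HC)] $c:\R^d\to[0,\infty)$ is convex, $c(0)=0$, and $c(z)/|z|\to\infty$ as $|z|\to\infty$. Then $H$ has the same properties.
\item[(HF)] $F\in C^2((0,\infty))$ and $F''>0$. The value $F(0):=F(0^+)$ may be $+\infty$.
\item[(HV)] $V$ is $L$-Lipschitz, with $L>0$.
\end{description}
In Sections 2 and 3 we also assume
\begin{description}
\item[(HK)] Either $V$ is constant, or $\int_1^\infty(\omega-F'(s))^d\,ds=\infty$. The second alternative includes $\omega=\infty$.
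\end{description}
When $\omega<\infty$, Fubini's theorem shows that the second alternative is equivalent to
\begin{equation}\label{K}
\int_0^{r_0}b(\omega-\Lambda r)\,r^{d-1}\,dr=\infty\qquad\text{for all }\Lambda,r_0>0.
\end{equation}
The next two assumptions are used only where stated.
\begin{description}
\item[(HU)] Either (a) $\int_0^1F''(s)\,ds/s=\infty$, or (b) there is a measurable field $w_V\in\partial H(\nabla V)$ such that $|\int_\Omega w_V\cdot\nabla\phi|\le C\|\phi\|_\infty$ for all $\phi\in W^{1,1}\cap L^\infty(\Omega)$.
\item[(HS)] $H(-\lambda_0\xi)\le H(\xi)+C$ for some $\lambda_0>0$ and all $\xi$.
\end{description}
Condition (HU)(b) holds if $V$ is convex, and in particular if $V$ is constant (Lemma \ref{convexV}). Condition (HS) holds if $c$ is even or comparable to a power. Normalizing the mass to $1$ is only a convenience: any other mass $\kappa>0$ is reduced to it by replacing $F(s)$ with $F(\kappa s)/\kappa$.

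\section{The variational problem on $\Pa$}

For $p\in C(\Ob)$ and $s>0$, let
\[ Q_sp(x):=\min_{y\in\Ob}\Big\{p(y)+s\,c\Big(\frac{x-y}{s}\Big)\Big\}. \]
Then $Q_sp\le p$ on $\Ob$, and $Q_sp$ is concave and nondecreasing in $p$.

\subsection{Existence of the minimizer}

\begin{prop}\label{step}
Let $\mu\in\Pa$ and $h>0$. The functional $hW^h_c(\mu,\cdot)+E$ has a unique minimizer $\rho$ in $\Pa$. Its pressure $p$ is Lipschitz on $\Ob$, and an optimal plan $\gamma\in\Gamma(\mu,\rho)$ satisfies
\begin{equation}\label{contact}
Q_hp(x)=p(y)+h\,c\Big(\frac{x-y}{h}\Big)\qquad\text{for $\gamma$-a.e. }(x,y).
\end{equation}
If the integral in (HK) diverges, then $\max_{\Ob}u<\omega$.
\end{prop}

\begin{proof}
We maximize $D(p):=\int Q_hp\,d\mu-\int_\Omega F^\star(p-V)$ over $C(\Ob)$. Replacing $p$ by
\[ y\mapsto\max_{x\in\Ob}\big\{Q_hp(x)-hc((x-y)/h)\big\} \]
lowers $p$ without changing $Q_hp$. So we may restrict to functions with a fixed Lipschitz constant. On these, $D(p)\to-\infty$ as $\|p\|_\infty\to\infty$, because $F^\star(z)\ge rz-F(r)$ for $r=2/|\Omega|$ and for $r=1/(2|\Omega|)$. As $D$ is upper semicontinuous, there is a Lipschitz maximizer $p$, and $p-V\le\omega$. Set $\rho:=b(p-V)$.

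Let $\phi\le0$ be continuous. Divide $D(p+\epsilon\phi)-D(p)\le0$ by $\epsilon$ and let $\epsilon\downarrow0$. The concavity of $Q_h$ and monotone convergence give
\begin{equation}\label{var}
\int\big[Q_h(p+\phi)-Q_hp\big]\,d\mu\le\int_\Omega\phi\rho .
\end{equation}
The choice $\phi=-1$ shows that $\int\rho\le1$. In particular $p-V<\omega$ a.e.

We claim that $\int\rho\ge1$. If the integral in (HK) diverges, then $\max(p-V)<\omega$. Indeed, otherwise \eqref{K} and the interior cone condition would give $\int\rho=\infty$. We may then differentiate $D(p+\epsilon)$ at $\epsilon=0$, which proves the claim. If $V$ is constant, say $V=0$, let $\chi:\R\to[0,1]$ be Lipschitz, nonincreasing and zero near $\omega$. For small $\epsilon>0$ the map $z\mapsto z+\epsilon\chi(z)$ is nondecreasing, so
\[ Q_h(p+\epsilon\chi(p))\ge Q_hp+\epsilon\chi(Q_hp)\ge Q_hp+\epsilon\chi(p). \]
The maximality of $p$ now gives $\int\chi(p)\,d\mu\le\int\chi(p)\rho$. Letting $\chi\uparrow\1_{(-\infty,\omega)}$ proves the claim.

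Since $\int\rho=1$, inequality \eqref{var} is unchanged when a constant is added to $\phi$. Hence it holds for all $\phi\in C(\Ob)$. By Kantorovich duality \cite[Chapter 1]{Sa},
\[ hW^h_c(\mu,\rho)=\sup_{q\in C(\Ob)}\Big\{\int Q_hq\,d\mu-\int_\Omega q\rho\Big\}=\int Q_hp\,d\mu-\int_\Omega p\rho, \]
and \eqref{contact} follows. For any $\sigma\in\Pa$,
\[ hW^h_c(\mu,\sigma)+E(\sigma)\ge D(p)+\int_\Omega\big[F(\sigma)+F^\star(p-V)-\sigma(p-V)\big], \]
with equality for $\sigma=\rho$. The last integral is nonnegative and vanishes only for $\sigma=\rho$. So $\rho$ is the unique minimizer. Finally we replace $p$ by $\max(p,\alpha+V)$, which is the pressure of $\rho$. This raises $p$ only where $\rho=0$, so \eqref{contact} persists.
\end{proof}

\subsection{Properties of the minimizer}

The following contraction principle is due to Jacobs, Kim and Tong \cite{JKT}. We include a proof, since our costs need not be smooth, symmetric or strictly convex.

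\begin{prop}\label{contr}
If $\rho_1,\rho_2$ are the minimizers associated with $\mu_1,\mu_2$, then $\int(\rho_1-\rho_2)_+\le\int(\mu_1-\mu_2)_+$.
\end{prop}

\begin{proof}
Let $A:=\{p_1>p_2\}$ and $B:=\{Q_hp_1>Q_hp_2\}$. By \eqref{contact}, $y\in A$ implies $x\in B$ for $\gamma_1$-a.e.\ $(x,y)$, and $x\in B$ implies $y\in A$ for $\gamma_2$-a.e.\ $(x,y)$. Hence
$\int(\rho_1-\rho_2)_+=\rho_1(A)-\rho_2(A)\le\mu_1(B)-\mu_2(B)$.
\end{proof}

\begin{prop}[No concentration]\label{conc}
For every $M_0>0$ there are $M_1,h_0>0$ such that
\[ \int_\Omega(\rho^h_n-M_1)_+\le\int_\Omega(\rho_0-M_0)_+\qquad\text{for all }h<h_0,\ n\ge0. \]
\end{prop}

\begin{proof}
Consider one step, from $\mu$ to $\rho$. By \eqref{contact}, $p(y)\le Q_hp(x)\le p(x)$ for $\gamma$-a.e.\ $(x,y)$. If $V$ is constant, this gives $\rho(A)\le\mu(A)$ for $A=\{\rho>M_0\}$, and we can take $M_1=M_0$. In this case lower bounds on $\rho_0$ are preserved for the same reason. From now on we assume that the integral in (HK) diverges.

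\emph{Step 1. Two estimates.} Let $C_1:=L+\max_{|z|\le1}c(z)+\sup_v(L|v|-c(v))$. If $(x,y)$ satisfies \eqref{contact}, then using $x'$ as a competitor in $Q_hp(x)$ gives
\begin{equation}\label{erode}
u(x')\ge u(y)-C_1h\qquad\text{for all }x'\in\Omega\text{ with }|x'-x|\le h.
\end{equation}
Next, for $B\subset\Omega$ with $|B|>0$, let $B^h:=\{x\in\Omega:\operatorname{dist}(x,B)<h\}$. The coarea formula and the relative isoperimetric inequality in $\Omega$ provide $\kappa=\kappa(\Omega)>0$ such that
\begin{equation}\label{iso}
|B^h|^{1/d}\ge|B|^{1/d}+\kappa h\qquad\text{whenever }|B^h|\le|\Omega|/2.
\end{equation}

\emph{Step 2. A barrier.} Put $\Lambda:=4C_1/\kappa$, $\bar u(r):=k_1-\Lambda r$ and $\overline{\mathcal M}(r):=\int_0^rb(\bar u(\tau))\,d(\tau^d)$. We choose $r_0$ small, and then $k_1<\omega$ close to $\omega$, so that
\[ (2r_0)^d\le|\Omega|/2,\qquad \bar u(2r_0)>F'(M_0),\qquad\overline{\mathcal M}(r_0)\ge1. \]
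This is possible by \eqref{K} if $\omega<\infty$, and trivially if $\omega=\infty$. On $[\bar u(2r_0),k_1]$ the function $b$ is $C^1$ with $b'>0$. So there is $h_0\le r_0/\kappa$ such that
\begin{equation}\label{taylor}
\frac1{4C_1h}\int_0^{4C_1h}b(k-z)\,dz<b(k-C_1h)\qquad\text{for }h<h_0,\ k\in[\bar u(r_0),k_1].
\end{equation}
For $\sigma\in\Pa$ define
\[ \mathcal M_\sigma(r):=\sup\{\sigma(B):|B|\le r^d\},\qquad\Delta(\sigma):=\max_{[0,2r_0]}(\mathcal M_\sigma-\overline{\mathcal M})\ge0. \]
Then $\Delta(\rho_0)\le\int(\rho_0-M_0)_+$. With $M_1:=b(k_1)$ we have $|\{\sigma>M_1\}|\le1/M_1\le r_0^d$, and therefore $\int(\sigma-M_1)_+\le\Delta(\sigma)$. It remains to prove that $\Delta(\rho)\le\Delta(\mu)$.

\emph{Step 3.} We may suppose that $\Delta(\rho)>0$. The maximum is then attained at some $r\in(0,r_0)$. Let $u^*(\tau)$ be the value at the volume $\tau^d$ of the decreasing rearrangement of $u$. It is continuous, since $u$ is continuous and $\Omega$ is connected, and $\mathcal M_\rho(r)=\int_0^rb(u^*)\,d(\tau^d)$. With $r':=r+\kappa h$, maximality gives
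\[ u^*(r)=\bar u(r)=:k,\qquad\int_r^{r'}b(u^*)\,d(\tau^d)\le\int_r^{r'}b(\bar u)\,d(\tau^d). \]
The function $b(\bar u)$ decreases and the weight $\tau^{d-1}$ does not. Hence $b(u^*(r'))$ is at most the unweighted mean of $b(\bar u)$ on $[r,r']$, which is the left side of \eqref{taylor}. It follows that $|\{u\ge k-C_1h\}|\le(r')^d$.

Let $B$ be the set of $x\in\Omega$ such that $u\ge k-C_1h$ at all points of $\Omega$ within distance $h$ of $x$. Then $B^h\subset\{u\ge k-C_1h\}$, so $|B|\le r^d$ by \eqref{iso}. By \eqref{erode},
\[ \mathcal M_\rho(r)\le\rho(\{u\ge k\})\le\mu(B)\le\mathcal M_\mu(r). \]
Thus $\Delta(\rho)\le\Delta(\mu)$.
\end{proof}

\subsection{Entropy inequality}

In what follows, the pair $(\theta,\psi)=(\mathrm{id},0)$ is treated together with the test pairs, with the convention $E_{\mathrm{id},0}:=E$.

\begin{prop}\label{discent}
Let $\mu,\rho,p,\gamma$ be as in Proposition \ref{step}. Let $(\theta,\psi)$ be a test pair with $\psi\in C(\Ob)$, or let $(\theta,\psi)=(\mathrm{id},0)$ and $E(\mu)<\infty$. Then
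\begin{align}\label{disc1}
\Et(\mu)-\Et(\rho)\ge{}&\int\Big[\theta\Big(p(y)+hc\big(\tfrac{x-y}{h}\big)-\psi(x)\Big)-\theta\big(p(y)-\psi(y)\big)\Big]d\gamma\notag\\
&+\int_\Omega\int_{Q_hp}^{p}b(z-V)\,\theta'(z-\psi)\,dz\,dx .
\end{align}
Moreover, for a.e.\ $x\in\Omega$,
\begin{equation}\label{disc2}
\int_{Q_hp}^{p}b(z-V)\,\theta'(z-\psi)\,dz\ge\int_0^hb(Q_sp-V)\,\theta'(Q_sp-\psi)\,H(\nabla Q_sp)\,ds .
\end{equation}
\end{prop}

\begin{proof}
Fix $x$, and set $f(r):=\theta(F'(r)+V-\psi)$ and $\kappa:=\theta(Q_hp-\psi)$. Since $Q_hp\le p=F'(\rho)+V$, we have $f\ge\kappa$ on $(\rho,\infty)$. Whether $\mu\ge\rho$ or $\mu<\rho$, it follows that
\[ \int_\rho^\mu f\,dr\ge\kappa(\mu-\rho)-\int_0^\rho(f-\kappa)_+\,dr=\kappa\mu-\int_0^\rho\max(f,\kappa)\,dr. \]
As $b(z-V)=|\{r>0:F'(r)+V<z\}|$, Fubini's theorem gives
\[ \int_{Q_hp}^pb(z-V)\,\theta'(z-\psi)\,dz=\theta(p-\psi)\rho-\int_0^\rho\max(f,\kappa)\,dr. \]
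We subtract these relations and integrate over $\Omega$. Writing $\int\kappa\mu-\int\theta(p-\psi)\rho$ as an integral against $\gamma$ and using \eqref{contact}, we obtain \eqref{disc1}.

The function $(s,x)\mapsto Q_sp(x)$ is locally Lipschitz on $(0,\infty)\times\R^d$. By convexity of $c$, it satisfies $Q_{s+\epsilon}p(x+\epsilon v)\le Q_sp(x)+\epsilon c(v)$ for all $v$. Hence it is nonincreasing in $s$, and $-\partial_sQ_sp\ge H(\nabla Q_sp)$ a.e. The substitution $z=Q_sp(x)$ now gives \eqref{disc2}.
\end{proof}

\subsection{Approximate solutions}

Let $\gamma^h_n$ be an optimal plan for the $n$-th step of \eqref{scheme}. We put $\rho^h(0):=\rho_0$ and, for $t\in((n-1)h,nh]$,
\[ \rho^h(t):=\rho^h_n,\qquad\tilde p^h(t):=Q_{t-(n-1)h}\,p^h_n,\qquad\tilde\rho^h:=b(\tilde p^h-V)\le\rho^h . \]
Where $\tilde\rho^h>0$, its pressure is $\tilde p^h$. Let $\pi^h$ be the measure in the variables $(t,y,v)$ which, on the $n$-th time interval, is the image of $dt\otimes\gamma^h_n$ under $v=(x-y)/h$. Its $(t,y)$-marginal is $\rho^h$. The flux $\m^h(t,y)$ is the density of the $(t,y)$-marginal of $v\,\pi^h$.

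Suppose that $C_0:=E(\rho_0)-\inf_{\Pa}E$ is finite; note that $\inf E>-\infty$ by Jensen's inequality. Summing Proposition \ref{discent} over the steps between two multiples $s<t$ of $h$, we get
\begin{equation}\label{summed}
\Et(\rho^h(t))+\int_{(s,t)\times\Ob\times\R^d}A^h\,d\pi^h+\int_s^t\!\!\int_\Omega\theta'(\tilde p^h-\psi)\,\tilde\rho^hH(\nabla\tilde p^h)\le\Et(\rho^h(s)),
\end{equation}
where
\[ A^h:=\frac1h\Big[\theta\big(p^h(y)+hc(v)-\psi(y+hv)\big)-\theta\big(p^h(y)-\psi(y)\big)\Big]. \]
For the pair $(\mathrm{id},0)$, inequalities \eqref{summed} and \eqref{disc1} give
\begin{equation}\label{apriori}
\int c(v)\,d\pi^h+\int_{\Omega_\infty}\tilde\rho^hH(\nabla\tilde p^h)\le C_0,\qquad\int_{\Omega_\infty}\int_{\tilde\rho^h}^{\rho^h}rF''(r)\,dr\le C_0h .
\end{equation}
Since $c$ is superlinear,
\begin{equation}\label{tail}
\epsilon(R):=\sup_h\int_{|v|>R}|v|\,d\pi^h\longrightarrow0\qquad\text{as }R\to\infty.
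\end{equation}

\section{Existence and uniqueness of solutions}

In Sections 3.1 and 3.2 we assume that $E(\rho_0)<\infty$. We fix a sequence $h\downarrow0$ and extract subsequences without relabeling.

\subsection{Strong convergence of the approximate solutions}

\begin{prop}\label{strong}
For a subsequence, $\rho^h(t)\to\rho(t)$ in $L^1(\Omega)$, uniformly for bounded $t$, where $\rho\in C([0,\infty);L^1(\Omega))$. Moreover $\rho^h$ and $\tilde\rho^h$ converge to $\rho$ a.e.\ and in $L^1(\Omega_T)$ for all $T$.
\end{prop}

\begin{proof}
By Proposition \ref{conc}, the functions $\rho^h(t)$ are equi-integrable as $h\to0$, uniformly in $t$.

\emph{Time translates.} For Lipschitz $\phi$ and any $R$,
\[ \Big|\int\phi\,(\rho^h(t)-\rho_0)\Big|\le\operatorname{Lip}(\phi)\,\big[R(t+h)+\epsilon(R)\big]. \]
So $\rho^h(t)\to\rho_0$ weakly in $L^1$ as $(h,t)\to(0,0)$. Since $E(\rho^h(t))\le E(\rho_0)$ and $E$ is weakly lower semicontinuous,
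\[ \int_\Omega\Big[\tfrac12F(\rho^h(t))+\tfrac12F(\rho_0)-F\big(\tfrac12(\rho^h(t)+\rho_0)\big)\Big]\longrightarrow0 . \]
By strict convexity the convergence holds in measure, and hence in $L^1$; this argument is Visintin's \cite{Vi}. Proposition \ref{contr} gives $\|\rho^h_{n+j}-\rho^h_n\|_1\le\|\rho^h_j-\rho_0\|_1$. Therefore
\begin{equation}\label{equi}
\lim_{\delta\to0}\ \limsup_{h\to0}\ \sup_{|t-s|\le\delta}\|\rho^h(t)-\rho^h(s)\|_1=0 .
\end{equation}

\emph{Space translates.} The second bound in \eqref{apriori} and equi-integrability show that $\rho^h-\tilde\rho^h\to0$ in $L^1(\Omega_T)$. The first bound gives
\begin{equation}\label{trunc}
\int_{\Omega_T}H\Big(\nabla\big[F'((\tilde\rho^h)^{a,M})+V\big]\Big)\le\frac{C_0}{a}+\int_{\Omega_T}H(\nabla V).
\end{equation}
So $(\tilde\rho^h)^{a,M}$ is bounded in $L^1(0,T;W^{1,1}(\Omega))$. In addition, $\limsup_h\|\rho^h-(\tilde\rho^h)^{a,M}\|_{L^1(\Omega_T)}$ tends to $0$ as $a\to0$ and $M\to\infty$.

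By the Riesz--Kolmogorov theorem, $(\rho^h)$ is precompact in $L^1(\Omega_T)$. A diagonal argument and \eqref{equi} complete the proof.
\end{proof}

\subsection{Weak convergence of the nonlinear terms}

\begin{lemma}\label{lsc}
Let $\rho_j$ be regular and converge a.e.\ to a finite function $\rho$. Suppose that $\sup_j\int_{\Omega_T}H(\nabla p_j^{a,M})<\infty$ for all $a,M,T$. Then $\rho$ is regular. If $\beta_j\ge0$ are uniformly bounded and converge to $\beta$ a.e.\ on $\{\rho>0\}$, then
\[ \liminf_j\int_{\Omega_T}\beta_j\rho_jH(\nabla p_j)\ge\int_{\Omega_T}\beta\rho H(\nabla p). \]
\end{lemma}

\begin{proof}
As $H$ is superlinear, $\nabla p_j^{a,M}\to\nabla p^{a,M}$ weakly in $L^1(\Omega_T)$. So $\rho$ is regular, by convexity of $H$. For a bounded field $\xi$,
\[ \beta_j\rho_jH(\nabla p_j)\ge\beta_j\rho_j\1_{\{a<\rho_j<M\}}\1_{\{a<\rho<M\}}\big[\xi\cdot\nabla p_j^{a,M}-c(\xi)\big]. \]
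The factor in front of the bracket converges boundedly a.e. We pass to the limit, take the supremum over $\xi$, and let $a\to0$ and $M\to\infty$.
\end{proof}

\begin{prop}\label{limit}
The limit $\rho$ is regular. For a subsequence, $\m^h$ converges weakly in $L^1(\Omega_T)$, for all $T$, to a field $\rho w$, and \eqref{weak} holds. Moreover
\begin{equation}\label{edi}
E(\rho(t))+\int_{\Omega_t}\rho\,\big[c(w)+H(\nabla p)\big]\le E(\rho_0)\qquad\text{for all }t>0,
\end{equation}
and for all test pairs and all $0\le s<t$,
\begin{equation}\label{strongent}
\Et(\rho(t))+\int_s^t\!\!\int_\Omega\theta'(p-\psi)\,\rho\,\big[H(\nabla p)+G(w,\nabla\psi)-H(\nabla\psi)\big]\le\Et(\rho(s)).
\end{equation}
In particular, $\rho$ is an entropy solution.
\end{prop}

\begin{proof}
For measurable $B\subset\Omega_T$ we have $\int_B|\m^h|\le R\int_B\rho^h+\epsilon(R)$. Hence $(\m^h)$ is weakly precompact in $L^1$, and it tends to zero strongly on $\{\rho=0\}$. We write its limit as $\rho w$. For $\phi\in C^1_c(\R^d)$ and multiples $s<t$ of $h$,
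\[ \int_\Omega\phi\,(\rho^h(s)-\rho^h(t))=\int_{(s,t)\times\Ob\times\R^d}\frac{\phi(y+hv)-\phi(y)}{h}\,d\pi^h . \]
Together with \eqref{tail}, this gives \eqref{weak}.

We now pass to the limit in \eqref{summed}, first for $\psi\in C^1_c(\R^d)$. By \eqref{trunc}, Lemma \ref{lsc} shows that $\rho$ is regular and takes care of the third term. For the second term, fix a bounded field $\xi(t,y)$. Since $\theta$ is nondecreasing, $A^h$ does not increase when $c(v)$ is replaced by $\xi\cdot v-H(\xi)$. The resulting expression is bounded in absolute value by $C(1+|v|)$. It differs from
\[ \theta'(p^h-\psi)\,\big[(\xi-\nabla\psi)\cdot v-H(\xi)\big] \]
by a quantity which tends to $0$ uniformly on $\{|v|\le R\}$, because $\theta'$ and $\nabla\psi$ are uniformly continuous. By \eqref{tail}, the lower limit of the second term is therefore at least
\begin{multline*}
\lim_{h\to0}\int_s^t\!\!\int_\Omega\theta'(p^h-\psi)\big[(\xi-\nabla\psi)\cdot\m^h-H(\xi)\rho^h\big]\\=\int_s^t\!\!\int_\Omega\theta'(p-\psi)\,\rho\,\big[(\xi-\nabla\psi)\cdot w-H(\xi)\big].
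\end{multline*}
Taking the supremum over $\xi$ turns the last bracket into $c(w)-w\cdot\nabla\psi=G(w,\nabla\psi)-H(\nabla\psi)$. This proves \eqref{strongent} for smooth $\psi$. The pair $(\mathrm{id},0)$ gives \eqref{edi}, by lower semicontinuity of $E$.

For a general test pair, take $\psi_j$ as in Lemma \ref{approx}. For large $j$, $(\theta,\psi_j)$ is a test pair and the weights $\theta'(p-\psi_j)\rho$ are uniformly bounded. The term containing $H(\nabla\psi_j)$ converges, and Fatou's lemma applies to the two nonnegative terms.
\end{proof}

\begin{theorem}\label{ident}
We have $w\in\partial H(\nabla p)$ a.e.\ on $\{\rho>0\}$.
\end{theorem}

\begin{proof}
Fix $0<a<M$ and put $\psi_s:=p^{a,M}(s)$. Choose $\theta$ with $\theta(0)=0$, $\theta'(0)=1$, $0\le\theta'\le1$ and $|\theta|\le1$. We take $\spt\theta'$ so small that $(\theta,\psi_s)$ is a test pair for a.e.\ $s$. Let
\[ S(r):=\min_{a\le r'\le M}\int_{r'}^r\theta\big(F'(z)-F'(r')\big)\,dz . \]
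The minimum is attained at $r'=r^{a,M}$, and $0\le S(r)\le(r-M)_++a$. Thus $E_{\theta,\psi_s}(\sigma)\ge\int S(\sigma)$ for every density $\sigma$, with equality for $\sigma=\rho(s)$. By \eqref{strongent},
\begin{multline*}
\int_s^{s+\tau}\!\!\int_\Omega\theta'(p(t)-\psi_s)\,\rho(t)\big[H(\nabla p(t))+G(w(t),\nabla\psi_s)-H(\nabla\psi_s)\big]\,dx\,dt\\ \le\int_\Omega S(\rho(s))-\int_\Omega S(\rho(s+\tau)).
\end{multline*}
We integrate over $s\in(0,T)$, divide by $\tau$, and let $\tau\to0$. The right side telescopes, and its upper limit is at most $\int S(\rho_0)$. On the left, write $t=s+\tau\eta$ with $\eta\in(0,1)$, and extend $w$ and $\nabla p$ by zero on $\{\rho=0\}$. The translates of $\rho$, $w$ and $\nabla p$ converge in measure, and the weight $\theta'\rho$ is bounded. Dominated convergence applies to the term $H(\nabla\psi_s)$, and Fatou's lemma to the others. With $\psi=p^{a,M}$ we obtain
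\[ \int_{\Omega_T}\theta'(p-\psi)\,\rho\,\big[H(\nabla p)+G(w,\nabla\psi)-H(\nabla\psi)\big]\le\int_\Omega S(\rho_0). \]
On $\{a<\rho<M\}$ the integrand equals $\rho\,G(w,\nabla p)$. Elsewhere it is at least $-\rho H(\nabla V)$. Hence
\[ \int_{\Omega_T\cap\{a<\rho<M\}}\rho\,G(w,\nabla p)\le\int_\Omega(\rho_0-M)_++a|\Omega|+C\int_{\Omega_T\setminus\{a<\rho<M\}}\rho , \]
where $C=\|H(\nabla V)\|_\infty$. Letting $a\to0$ and $M\to\infty$ gives $\rho\,G(w,\nabla p)=0$.
\end{proof}

\subsection{Comparison of solutions}

\begin{prop}\label{compare}
Assume (HU). Let $\rho_1,\rho_2\in C([0,T];L^1(\Omega))$ be nonnegative and regular, with $\rho_1$ bounded. Suppose that $\rho_1$ satisfies \eqref{ent} for the test pairs with $\theta\ge0$, and that $\rho_2$ satisfies it for those with $\theta\le0$. Then $t\mapsto\int(\rho_1(t)-\rho_2(t))_+$ is nonincreasing.
\end{prop}

\begin{proof}
Fix $M>\sup\rho_1$ and $a\in(0,M)$. Put $k:=F'(a)$ and $\bar u_i:=F'(\rho_i^{a,M})$. Below, $\rho_1$ is evaluated at $(t,x)$ and $\rho_2$ at $(s,x)$.

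\emph{Step 1. Doubling.} For small $\delta>0$ let $\theta_\delta(z):=\min(z_+/\delta,1)$. We apply \eqref{ent} to $\rho_1$ with the pair $(\theta_\delta,\bar u_2(s)+V)$, and to $\rho_2$ with the pair $(-\theta_\delta(-\,\cdot),\bar u_1(t)+V)$. This is justified by approximating $\delta^{-1}\1_{(0,\delta)}$ from below by continuous functions. As $\delta\to0$, the two entropy densities converge to
\[ (\rho_1-\rho_2^{a,M})_+=(\rho_1^{a,M}-\rho_2^{a,M})_+\quad\text{and}\quad(\rho_1^{a,M}-\rho_2)_+=(\rho_1^{a,M}-\rho_2^{a,M})_++(a-\rho_2)_+ . \]
Take $\zeta(t,s):=\varphi(s)\eta_\tau(t-s)$, where $\varphi\in C^1_c((0,T))$, $0\le\varphi\le1$, and $\eta_\tau$ is a mollifier with $\tau$ small. Integrating both inequalities against $\zeta$ and adding them, we find
\begin{equation}\label{double}
-\iint\varphi'(s)\,\eta_\tau(t-s)\int_\Omega(\rho_1^{a,M}-\rho_2)_+\,dx\,dt\,ds\le-\liminf_{\delta\to0}\iint\zeta\int_\Omega D_\delta .
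\end{equation}
Here, with $g_i:=H(\nabla p_i)-H(\nabla V)$, $\chi_1:=\1_{\{0<u_1-\bar u_2<\delta\}}$ and $\chi_2:=\1_{\{0<\bar u_1-u_2<\delta\}}$,
\[ D_\delta:=\frac1\delta\Big[\chi_1\rho_1\big(g_1-\1_{\{u_2>k\}}g_2\big)+\chi_2\rho_2\big(g_2-\1_{\{u_1>k\}}g_1\big)\Big]. \]
The truncation at $M$ does not appear, because $\chi_1=\chi_2=0$ where $\rho_2\ge M$.

\emph{Step 2. Reduction to the level $a$.} Each $g_i$ occurs only where $\rho_i$ lies in a fixed compact subset of $(0,\infty)$. There $g_i$ is integrable, and $\rho_i$ is a Lipschitz function of $u_i$.

On $\{u_2>k\}$ we have $\chi_1=\chi_2=\1_{\{0<u_1-u_2<\delta\}}$. So $|D_\delta|\le C\chi_1|g_1-g_2|$, which tends to $0$ in $L^1$. On $\{u_2\le k\}$, replacing $\rho_1$ and $\rho_2$ by $a$ causes an error of at most
\[ C\big(\1_{\{k<u_1<k+\delta\}}|g_1|+\1_{\{k-\delta<u_2<k\}}|g_2|\big), \]
which also tends to $0$ in $L^1$. We may therefore replace $D_\delta$ by $a\delta^{-1}(\beta_1g_1+\beta_2g_2)$, where
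\[ \beta_1:=\1_{\{u_2\le k\}}\big(\chi_1-\chi_2\1_{\{u_1>k\}}\big),\qquad\beta_2:=\1_{\{u_2\le k\}}\chi_2 . \]
From the definitions, $0\le\beta_i\le\1_{\{|u_i-k|<\delta\}}$.

\emph{Step 3. The vacuum.} Suppose that (HU)(a) holds. Since $g_i\ge-\|H(\nabla V)\|_\infty$, the right side of \eqref{double} is at most $C\,b(k)\,N(k)$, where
\[ N(k):=\limsup_{\delta\to0}\frac1\delta\sum_{i=1,2}\big|\Omega_T\cap\{|u_i-k|<\delta\}\big| . \]
The function $N$ is a.e.\ the derivative of a bounded monotone function, so it is integrable. On the other hand, $\int_\alpha^{F'(1)}dk/b(k)=\int_0^1F''(r)\,dr/r=\infty$. Hence $b(k)N(k)\to0$ along some sequence $k\downarrow\alpha$.

Suppose that (HU)(b) holds. Then $g_i\ge w_V\cdot\nabla u_i$, and
\[ \delta^{-1}(\beta_1\nabla u_1+\beta_2\nabla u_2)=\nabla\big[\theta_\delta(u_1-\bar u_2)-\theta_\delta(\bar u_1-u_2)\big]. \]
The function in brackets is in $W^{1,1}(\Omega)$ and is bounded by $1$. So the right side of \eqref{double} is at most $CTa$.

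In both cases the bound does not depend on $\tau$. We let $\tau\to0$, and then $a\to0$ along a suitable sequence. This gives $\int\varphi'\int_\Omega(\rho_1-\rho_2)_+\ge0$.
\end{proof}

The next statement is a version of the integration by parts formula of Alt and Luckhaus \cite{AL}.

\begin{prop}\label{weakent}
Assume (HS). A weak solution which is bounded on each $\Omega_T$ is an entropy solution. A bounded weak supersolution satisfies \eqref{ent} for the test pairs with $\theta\le0$.
\end{prop}

\begin{proof}
Let $\rho\le M$ and $\m:=\rho w$, so that $c(\m/M)\in L^1(\Omega_T)$. Put $\phi:=\theta(p-\psi)$, whose gradient is $\theta'(p-\psi)(\nabla p-\nabla\psi)$. By (HS) and convexity, there is $\lambda>0$ such that $\hat H(\xi):=H(\lambda\xi)+H(-\lambda\xi)$ satisfies $\hat H(\nabla\phi)\in L^1(\Omega_T)$. Young's inequality gives
\begin{equation}\label{young}
|z\cdot\xi|\le\tfrac M\lambda\big[c(z/M)+\hat H(\xi)\big]\qquad\text{for }z,\xi\in\R^d .
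\end{equation}
Fix $t_0<t_1$. For $t<t_0$, redefine $\rho(t):=\rho(t_0)$ and $\m(t):=0$. Let $\m_\tau(t)$ be the mean of $\m$ over $(t-\tau,t)$. By Lemma \ref{approx} applied to $\hat H$, by \eqref{young} and by Vitali's theorem, $\phi(t)$ may be used as a test function in \eqref{weak} for a.e.\ $t$. Since $\Et$ is convex,
\[ \Et(\rho(t))-\Et(\rho(t-\tau))\le\int_\Omega\phi(t)\,\big(\rho(t)-\rho(t-\tau)\big)=-\tau\int_\Omega\m_\tau(t)\cdot\nabla\phi(t). \]
We integrate over $(t_0,t_1)$, divide by $\tau$, and let $\tau\to0$. By Jensen's inequality the functions $c(\m_\tau/M)$ are equi-integrable, so the right side converges by \eqref{young}. As $\Et$ is weakly lower semicontinuous,
\begin{equation}\label{chain}
\Et(\rho(t_1))+\int_{t_0}^{t_1}\!\!\int_\Omega\theta'(p-\psi)\,\rho\,w\cdot(\nabla p-\nabla\psi)\le\Et(\rho(t_0)).
\end{equation}
This implies \eqref{ent}, since $w\in\partial H(\nabla p)$. For a supersolution and $\theta\le0$ we have $\phi\le0$. The equality in the previous display then becomes ``$\le$'', and \eqref{chain} still holds.

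For a solution, the same argument with time reversed gives equality in \eqref{chain}. So $t\mapsto\Et(\rho(t))$ is continuous. Take $\psi=F'(f)+V$ with $f$ positive and Lipschitz on $\Ob$, and let $\theta$ tend to the sign function. We find that $t\mapsto\|\rho(t)-f\|_1$ is continuous for all such $f$. Hence $\rho$ is continuous with values in $L^1$.
\end{proof}

\subsection{The existence and uniqueness theorems}

\begin{theorem}[Existence]\label{exist}
Assume (HC), (HF), (HV) and (HK), and let $\rho_0\in\Pa$. Every sequence $h\downarrow0$ has a subsequence along which $\rho^h(t)$ converges in $L^1(\Omega)$, uniformly for bounded $t$, to an entropy solution $\rho$ of \eqref{pde}. Moreover:
\begin{enumerate}
\item[(i)] If $\rho_0\in L^\infty(\Omega)$, then $\rho\in L^\infty(\Omega_\infty)$.
\item[(ii)] If $E(\rho_0)<\infty$, then $\rho$ is a weak solution and satisfies the energy inequality \eqref{edi}.
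\end{enumerate}
\end{theorem}

\begin{proof}
If $E(\rho_0)<\infty$, the convergence and (ii) follow from Propositions \ref{strong} and \ref{limit} and Theorem \ref{ident}.

In general, choose $\rho_{0,j}\in\Pa$, each bounded above and below, with $\rho_{0,j}\to\rho_0$ in $L^1$. Along a diagonal subsequence, the scheme started at $\rho_{0,j}$ converges, for every $j$, to an entropy solution $\rho_j$. By Proposition \ref{contr}, $\rho^h$ and $\rho_j$ converge to a common limit $\rho$ in $L^1(\Omega)$, uniformly for bounded $t$. Write \eqref{ent} for $\rho_j$, with $\psi=F'(a)+V$ and with $\theta'\ge1$ on $[0,F'(M)-F'(a)]$. This bounds $\int_{\Omega_T}H(\nabla p_j^{a,M})$ independently of $j$. Lemma \ref{lsc} and dominated convergence then allow us to pass to the limit in \eqref{ent}.

Statement (i) follows from Proposition \ref{conc}.
\end{proof}

\begin{theorem}[Uniqueness]\label{unique}
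Assume in addition (HU). For every $\rho_0\in\Pa$ the entropy solution is unique, and the whole family $\rho^h$ converges to it. Any two entropy solutions satisfy
\[ \|\rho_1(t)-\rho_2(t)\|_1\le\|\rho_1(0)-\rho_2(0)\|_1\qquad\text{for all }t\ge0 . \]
If (HS) also holds, every weak solution which is bounded on each $\Omega_T$ coincides with the entropy solution.
\end{theorem}

\begin{proof}
Let $\rho$ be any entropy solution with datum $\rho_0$. Let $\rho_j$ be bounded entropy solutions, given by Theorem \ref{exist}, whose data converge to $\rho_0$ in $L^1$. Since the masses are equal, Proposition \ref{compare} gives
\[ \|\rho_j(t)-\rho(t)\|_1=2\int(\rho_j(t)-\rho(t))_+\le\|\rho_j(0)-\rho_0\|_1 . \]
So $\rho=\lim\rho_j$ is unique, and the whole family $\rho^h$ converges. The contraction is inherited from Proposition \ref{contr}. The last assertion follows from Proposition \ref{weakent}.
\end{proof}

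\begin{rem}
For $d\ge2$, the hypotheses of \cite{Ag} imply all of ours. Indeed, let $\Pi(s):=sF'(s)-F(s)$, which is positive under those hypotheses. McCann's condition says that $s^{1/d-1}\Pi(s)$ is nondecreasing. Hence $F''(s)\ge(1-\frac1d)\Pi(s)/s^2>0$, and $F''(s)\ge\kappa s^{-1-1/d}$ for $s\ge1$, with $\kappa>0$. This gives (HF) and (HK), while (HU) follows from Lemma \ref{convexV}. The solutions considered in \cite{Ag} are bounded weak solutions. For $d=1$, McCann's condition reduces to convexity, and (HF) and (HK) have to be assumed. We assert a positive lower bound on $\rho$ only when $V$ is constant and $\rho_0$ has one; in general the equilibria $b(\mathrm{const}-V)$ can vanish on open sets.
\end{rem}

\section{Optimality of the assumptions}

\subsection{The condition at infinity}

\begin{prop}\label{sharpK}
Let $\Omega$ be the unit ball of $\R^d$, $d\ge2$. Assume (HC), (HF) and $\int_1^\infty(\omega-F'(s))^d\,ds<\infty$. If $V(x)=L|x|$ with $L$ large, then for no $\rho_0$ of finite energy does \eqref{pde} have a weak solution on $[0,\infty)$ satisfying \eqref{edi}.
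\end{prop}

\begin{proof}
Let $\rho$ be a weak solution. Put $a:=1/(2|\Omega|)$, $\xi:=x/|x|$, $C_2:=\max_{|z|=1}c(z)$ and $\Pi_a(r):=\int_a^rsF''(s)\,ds$. We have $H(\nabla p)\ge\xi\cdot\nabla p-C_2$. Integrating by parts and discarding a nonnegative boundary term, we get for a.e.\ $t$
\[ \int_\Omega\rho H(\nabla p)\ge(L-C_2)\int_{\{a<\rho<M\}}\rho-(d-1)\int_\Omega\frac{\Pi_a(\rho^{a,M})}{|x|}\,dx . \]
Now $\Pi_a(r)\le a(\omega-F'(a))+\int_a^r(\omega-F'(s))\,ds$, and $\int_B|x|^{-1}dx\le C|B|^{1-1/d}$ for every $B$. By H\"older's inequality, the last integral is at most
\[ C+C\int_a^\infty(\omega-F'(s))\,|\{\rho>s\}|^{1-1/d}\,ds\le C+C\Big(\int_a^\infty(\omega-F'(s))^d\,ds\Big)^{1/d}. \]
This bound is independent of $\rho$, $M$ and $L$. Since $\int_{\{\rho>a\}}\rho\ge\frac12$, for large $L$ we obtain $\int\rho H(\nabla p)\ge1$ for a.e.\ $t$. As $E$ is bounded below, this contradicts \eqref{edi}.
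\end{proof}

\subsection{The condition at zero}

For $F(s)=s^m/(m-1)$, condition (HU)(a) means $m\le2$. Beyond this threshold, a stream of fluid can be subdivided so finely that it crosses the vacuum, and it may then continue in more than one way. The use of a cascade of scales is inspired by Depauw's example \cite{De} for the transport equation.

\begin{theorem}\label{sharpU}
Let $d=3$, $c(z)=|z|^2/2$ and $F(s)=s^m/(m-1)$ with $m>2$. There are a box $\Omega$, a Lipschitz potential $V$ and a continuous $\rho_0\in\Pa$ for which \eqref{pde} has two distinct bounded weak solutions. Both are entropy solutions.
\end{theorem}

\begin{proof}
Write $x=(y_1,y_2,z)$. A \emph{stream} is a pair $(\sigma,P)$ of Lipschitz functions with $\sigma\ge0$, $\dv(\sigma\nabla P)=0$, and $\partial_zP<0$ on $\{\sigma>0\}$. Let $f(y):=(1-y^2)_+^3$. A \emph{tube} is a stream with $P=-z$ and with $\sigma$ a multiple of $f(\frac{y_1-e_1}{r_1})f(\frac{y_2-e_2}{r_2})$. Its flux is $\int\sigma\,dy_1dy_2$.

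\emph{Step 1. Operations on tubes.} We show that, within any horizontal slab, a tube can be translated or dilated in the direction $y_1$ or $y_2$. It can also be split into two tubes of half the flux, and two such tubes can be merged.

We work in a plane $(y,z)$, with $y$ in a bounded interval containing $0$. Suppose that $g\ge0$ is Lipschitz and that $\partial_zg+\partial_y(sg)=0$. Suppose also that the slope $s(y,z)$ vanishes near both faces of the slab, and that $s$, $\partial_zs$ and $\partial_z^2s$ are bounded. Let $Z(y,z)$ be the height at which the solution of $dz/dy=-s$ through $(y,z)$ meets $\{y=0\}$. Then $Z$ and $\partial_zZ$ are Lipschitz, $\partial_zZ$ is bounded below by a positive constant, and $Z=z$ near the faces. Moreover $\nabla Z=\partial_zZ\,(s,1)$. So $(g/\partial_zZ,-Z)$ is a planar stream.

We multiply its density by the unchanged profile in the other horizontal variable. We also cut off $P+z$ outside a small neighborhood of the horizontal rectangle swept by the tube. This gives a stream in the slab, with $P=-z$ near the faces and away from that rectangle.

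For a translation take $g=f(y-a(z))$ and $s=a'$. For a dilation take $g=f(y/a(z))/a(z)$ and $s=ya'/a$. For splitting, let $a(z)$ increase from $0$ to $2$, and take
\[ g=\tfrac12\big[f(y-a)+f(y+a)\big],\qquad s=a'\,R(y,a),\qquad R:=\frac{f(y-a)-f(y+a)}{f(y-a)+f(y+a)}\ \text{ if }|y|<1-a, \]
with $R:=\operatorname{sign}y$ otherwise. We check the bounds on $s$ in this last case. For $0<a<1$, the function $R$ is $C^2$ in $a$. If $|y|<1-a$, then $\delta:=1-\big||y|-a\big|$ is at least $\varrho:=\min(a,1-a)$. The denominator of $R$ is at least $\delta^3$, and $|f^{(j)}(y\pm a)|\le C\delta^{3-j}$. Hence $|\partial_a^jR|\le C\varrho^{-j}$ for $j\le2$. Choose $a$ of class $C^{2,1}$, equal to $(z-z')_+^3$ near the height $z'$ where it leaves $0$, and to $1+(z-z'')^3$ near the height $z''$ where it crosses $1$. Then $|a^{(j)}|\le C\varrho^{1-j/3}$ for $1\le j\le3$ on $\{0<a<1\}$, and the required bounds follow. Merging is the same operation with $a$ decreasing.

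\emph{Step 2. A block.} Since $m>2$, there is a power of two $n$ with $(n/4)^{m-1}\ge2n$. Put $N:=n^3$ and $\lambda:=1/(2n)$. Divide the unit cube into $N$ equal cells, and call \emph{children} the cubes of side $\lambda$ concentric with the cells. Fix the cross-section of a tube of flux $1$ inside the bottom face of the unit cube, and call it the inlet. Fix two disjoint such cross-sections inside the top face, and call them outlets $1$ and $2$. Each child has homothetic copies of these, with flux $1/N$.

The children lie in $n$ horizontal layers, with empty slabs below, between and above them. Going upward, we perform finitely many operations in the empty slabs, one at a time. We first split the inlet tube into $N$ tubes of flux $1/N$. Below each layer, we bring $n^2$ of them to the inlets of its children, after moving all the other tubes out of the way of the children. Above the layer, we pick up the tubes leaving their outlets. In the top slab we merge, for $i=1,2$, the $N$ tubes coming from outlets $i$, and bring the result to outlet $i$ of the unit cube. There is no obstruction, since tubes can be made thin and moved around one another.

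We obtain three streams $(\sigma_0,P)$, $(\sigma_1,P)$ and $(\sigma_2,P)$ with disjoint supports, defined on the unit cube minus its children. The first joins the inlet to the inlets of the children. For $i=1,2$, the stream $\sigma_i$ joins the outlets $i$ of the children to outlet $i$. On the boundary of this region $P=-z$, and the densities vanish except at the inlets and outlets.

\emph{Step 3. Iteration.} We repeat the block in every child, indefinitely. In a cube of generation $j$, lengths and $P+z$ are multiplied by $\lambda^j$, and densities by $(N\lambda^2)^{-j}=(4/n)^j$. The Lipschitz constant of $P$ is unchanged. That of $\sigma_i^{m-1}$ is multiplied by $(4/n)^{j(m-1)}(2n)^j\le1$. Let $K_J$ be the union of the cubes of generation $J$, so that $|K_J|=8^{-J}$. On $\bigcap K_J$ we put $\sigma_i=0$ and $P=-z$.

Outside the unit cube we put $P=-z$. We continue the outlet tubes vertically for $z>1$. For $z<0$, we let $\sigma_0$ be the inlet profile multiplied by $(1+z)_+$. Finally we multiply all densities by one constant, so that $\int\sigma_0=1$. Define
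\[ \Omega:=(-1,2)^2\times(-2,\ell),\qquad\rho_0:=\sigma_0,\qquad V:=P-F'(\sigma_0+\sigma_1+\sigma_2), \]
with $\ell$ large.

Fix $i\in\{1,2\}$. Let $(\sigma^J,P^J)$ coincide with $(\sigma_0+\sigma_i,P)$ outside $K_J$. In each cube of $K_J$, let it be the rescaled copy of one fixed stream, given by Step 1, which joins the inlet directly to outlet $i$. Then $\sigma^J$ is Lipschitz and $-\dv(\sigma^J\nabla P^J)\ge0$, with equality for $z>0$. The functions $P^J$ and $F'(\sigma^J)$ are Lipschitz uniformly in $J$, and converge uniformly to $P$ and $F'(\sigma_0+\sigma_i)$. As $F'(\sigma_0+\sigma_1+\sigma_2)=\max_iF'(\sigma_0+\sigma_i)$, the potential $V$ is Lipschitz.

\emph{Step 4. A solution below $\sigma_0+\sigma_i$.} Choose $\epsilon_J\downarrow0$ with $\epsilon_J\operatorname{Lip}(\sigma^J)\to0$, and set
\[ F_J(s):=F(s)+\tfrac12\epsilon_Js^2,\qquad V_J:=P^J-F_J'(\sigma^J). \]
Each $F_J$ satisfies (HK) and (HU)(a). Let $b_J$ be the associated inverse function. For $0\le t\le1$ define
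\[ \bar\rho_J:=b_J\big(F_J'(\sigma^J)-(z-2-2t)_+\big)\le\sigma^J . \]
If $\ell$ is large enough, independently of $J$, this function has compact support in $\Omega$. Where it is positive, its pressure is $\bar p_J=P^J-(z-2-2t)_+$.

We check that $\bar\rho_J$ is a weak supersolution for $(F_J,V_J)$. For $z<2$ it equals $\sigma^J$, and this follows from Step 3. For $z>1$ we have $\partial_t\bar\rho_J=-2\partial_z\bar\rho_J$, and both sides vanish where $z<2+2t$. Therefore
\[ \partial_t\bar\rho_J-\dv(\bar\rho_J\nabla\bar p_J)=\partial_t\bar\rho_J+\partial_z\big[\bar\rho_J\,(1+\1_{\{z>2+2t\}})\big]=\bar\rho_J\,\delta_{\{z=2+2t\}}\ge0 . \]
Let $\rho_J$ be the bounded solution given by Theorem \ref{exist} for $(F_J,V_J)$ and the datum $\sigma_0\1_{\Omega\setminus K_J}$. By Propositions \ref{weakent} and \ref{compare}, $\rho_J\le\bar\rho_J\le\sigma^J$ for $t\le1$.

By \eqref{edi} and the uniform Lipschitz bound on $V_J$, the fluxes
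\[ \rho_J\nabla p_J=\nabla\big(\rho_J^m+\tfrac12\epsilon_J\rho_J^2\big)+\rho_J\nabla V_J \]
are bounded in $L^2(\Omega_1)$, and $\rho_J^{m-1/2}$ is bounded in $L^2(0,1;H^1(\Omega))$. By the first bound, a subsequence converges weakly at every time to a weakly continuous curve $\rho^{(i)}$. By the second, $\rho_J$ is close in $L^1(\Omega_1)$ to its spatial mollifications, uniformly in $J$. So the convergence is strong in $L^1(\Omega_1)$. Moreover $\nabla V_J\to\nabla[P-F'(\sigma_0+\sigma_i)]$ boundedly a.e.

Hence $\rho^{(i)}$ is a weak solution on $[0,1]$, with datum $\sigma_0$, for the potential $P-F'(\sigma_0+\sigma_i)$. It satisfies $\rho^{(i)}\le\sigma_0+\sigma_i$. That potential equals $V$ on the open set $\{\sigma_0+\sigma_i>0\}$, so $\rho^{(i)}$ is also a weak solution for $V$. We continue it beyond $t=1$ by Theorem \ref{exist}. By Proposition \ref{weakent}, it is an entropy solution.

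\emph{Step 5. Conclusion.} Suppose that $\rho^{(1)}=\rho^{(2)}$ on $[0,1]$. This solution is then at most $\min_i(\sigma_0+\sigma_i)=\sigma_0$. Having the same mass as $\sigma_0$, it equals $\sigma_0$ at all times. Taking $\phi=z$ on $\Ob$ in \eqref{weak} gives $\int\sigma_0\,\partial_zP=0$. This is false, because $\partial_zP<0$ on $\{\sigma_0>0\}$.
\end{proof}

Adding dummy variables extends the example to all $d\ge3$. We do not know whether (HU) is needed when $d\le2$.

\section{Appendix}

The first lemma is a form of Gossez's approximation theorem \cite{Go}.

\begin{lemma}\label{approx}
Let $H:\R^d\to[0,\infty)$ be convex, with $H(0)=0$. Let $\psi\in W^{1,1}\cap L^\infty(\Omega)$ satisfy $H(\nabla\psi)\in L^1(\Omega)$. There are $\psi_j\in C^\infty_c(\R^d)$, uniformly bounded on $\Omega$, such that $\psi_j\to\psi$ and $\nabla\psi_j\to\nabla\psi$ a.e.\ in $\Omega$, and $H(\nabla\psi_j)\to H(\nabla\psi)$ in $L^1(\Omega)$. If $k\le\psi-V\le k'$, then $k-o(1)\le\psi_j-V\le k'+o(1)$ uniformly on $\Omega$. If $\psi\le0$, then $\psi_j\le0$.
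\end{lemma}

\begin{proof}
Since $\partial\Omega$ is Lipschitz, there are a finite smooth partition of unity $(\zeta_i)$ on $\Ob$ and mollifiers $\eta_{i,\epsilon}$ with the following property. Each $\eta_{i,\epsilon}$ is supported in a cone of size $\epsilon$, chosen so that on $\Ob\cap\spt\zeta_i$ convolution with $\eta_{i,\epsilon}$ involves only points of $\Omega$. For $\lambda\in(0,1)$ set $\psi_{\lambda,\epsilon}:=\lambda\sum\zeta_i\,(\psi*\eta_{i,\epsilon})$. The field $\sum(\psi*\eta_{i,\epsilon})\nabla\zeta_i$ is bounded and tends to $0$ a.e.\ in $\Omega$. By convexity,
\[ H(\nabla\psi_{\lambda,\epsilon})\le\sum\zeta_i\,\big(H(\nabla\psi)*\eta_{i,\epsilon}\big)+C(\lambda). \]
By Vitali's theorem, $H(\nabla\psi_{\lambda,\epsilon})\to H(\lambda\nabla\psi)$ in $L^1$ as $\epsilon\to0$. Also $H(\lambda\nabla\psi)\uparrow H(\nabla\psi)$ as $\lambda\uparrow1$. A diagonal sequence has all the stated properties.
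\end{proof}

\begin{lemma}\label{convexV}
If $V$ is the restriction of a convex Lipschitz function on $\R^d$, then (HU)(b) holds.
\end{lemma}

\begin{proof}
Let $H_\epsilon$ and $V_\epsilon$ be mollifications of $H$ and $V$. The fields $w_\epsilon:=\nabla H_\epsilon(\nabla V_\epsilon)$ are uniformly bounded, and $\dv w_\epsilon=\operatorname{tr}\big(D^2H_\epsilon(\nabla V_\epsilon)\,D^2V_\epsilon\big)\ge0$. By the divergence theorem, $\int_\Omega|\dv w_\epsilon|\le\|w_\epsilon\|_\infty\mathcal H^{d-1}(\partial\Omega)$. Hence
\[ \Big|\int_\Omega w_\epsilon\cdot\nabla\phi\Big|\le2\,\|w_\epsilon\|_\infty\,\mathcal H^{d-1}(\partial\Omega)\,\|\phi\|_\infty . \]
A weak-$\star$ limit $w_V$ of $(w_\epsilon)$ satisfies the same estimate. It belongs to $\partial H(\nabla V)$ a.e., because $\nabla V_\epsilon\to\nabla V$ a.e.\ and $H_\epsilon\to H$ locally uniformly.
\end{proof}

\end{document}
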